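# The uniform continuity theorem lies strictly between the fan theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The uniform continuity theorem (UCT) says that every pointwise continuous function $[0,1]\to\mathbb R$ is uniformly continuous. Constructively, it follows from the fan theorem for monotone $\Pi^0_1$ bars and implies the fan theorem for c-bars. We prove that neither implication reverses, even with dependent choice and Markov's principle. We also show that the monotone $\Pi^0_1$ fan theorem is strictly weaker than the general one, and that both follow from weak König's lemma. Consequently, the assertion that continuous functions are morphisms of Isaev's cover spaces has three different strengths, for Cantor space, the real line and Baire space.

## 1. Introduction

Constructive analysis replaces pointwise continuity by stronger notions, such as Bishop continuity, morphisms of locales, and the cover maps of Isaev [14]. What must be assumed to recover these notions from pointwise continuity? On the real line the answer is

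> **UCT.** Every pointwise continuous function $[0,1]\to\mathbb R$ is uniformly continuous.

We determine the position of UCT among the standard forms of Brouwer's fan theorem.

Write $2^*$ for the set of binary words, $\preceq$ for the prefix order, and $\alpha|n$ for the initial segment of length $n$. A set $A\subseteq 2^*$ is a *bar* if $\forall\alpha\in2^{\mathbb N}\,\exists n\ (\alpha|n\in A)$. It is *uniform* if $\exists N\,\forall\alpha\,\exists n\le N\ (\alpha|n\in A)$. The set $A$ is

- *monotone* if it is closed under extensions;
- $\Pi^0_1$ if it is the intersection of a sequence of decidable sets;
- a *c-set* if $A=\{w:\forall v\ (wv\in D)\}$ for a decidable set $D$.

Let $\mathrm{FAN}_{\rm full}$, $\mathrm{FAN}_\Pi$, $\mathrm{FAN}_{\rm mon}$, $\mathrm{FAN}_c$ and $\mathrm{FAN}_\Delta$ assert the uniformity of, respectively, all bars, $\Pi^0_1$ bars, monotone $\Pi^0_1$ bars, bars that are c-sets, and decidable bars.

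### Previous results

With countable choice,

$$\mathrm{FAN}_{\rm full}\Rightarrow\mathrm{FAN}_\Pi\Rightarrow\mathrm{FAN}_{\rm mon}\Rightarrow\mathrm{UCT}\Rightarrow\mathrm{FAN}_c\Rightarrow\mathrm{FAN}_\Delta. \tag{1}$$

The main facts about this chain are as follows; see [8] for a survey.

- Berger [2] proved that $\mathrm{FAN}_c$ holds if and only if every pointwise continuous function $2^{\mathbb N}\to\mathbb N$ is uniformly continuous.
- Bridges and Diener [6] proved that UCT is equivalent to its version for arbitrary compact metric domains and metric codomains.
- Diener and Loeb [9] proved that $\mathrm{FAN}_{\rm mon}$ implies UCT.
- Kawai [16] proved that $\mathrm{FAN}_{\rm mon}$ holds if and only if every pointwise continuous function $\mathbb N^{\mathbb N}\to\mathbb N$ is uniformly continuous near each compact image.
- Diener [7] proved that weak König's lemma (WKL) implies UCT.

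The best previous separation result is due to Lubarsky and Diener [18], following work of Fourman–Hyland [12] and Berger [3]. They separated $\mathrm{FAN}_\Delta$, $\mathrm{FAN}_c$, $\mathrm{FAN}_\Pi$ and $\mathrm{FAN}_{\rm full}$ over IZF without choice axioms.

This leaves each of the three middle implications in (1) undecided. Fujiwara and Kawai [13] describe the relation between UCT and the fan theorem as unsettled. Kawai [16] suggests that $\mathrm{FAN}_{\rm mon}$ is strictly stronger than UCT, and records as open whether $\mathrm{FAN}_{\rm mon}$ is equivalent to $\mathrm{FAN}_\Pi$.

### New results

We write DC for dependent choice and MP for Markov's principle. LPO is the statement that every binary sequence is either identically zero or contains a 1.

**Theorem A.** *For each of the five implications $P\Rightarrow Q$ in (1), there is a Grothendieck topos satisfying $\mathrm{DC}+\mathrm{MP}+Q+\neg P$. Moreover:*

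1. *in the topos for $\mathrm{FAN}_c+\neg\mathrm{UCT}$, every function $2^{\mathbb N}\to\mathbb N$ is uniformly continuous;*
2. *in the topos for $\mathrm{UCT}+\neg\mathrm{FAN}_{\rm mon}$, every function $[0,1]\to\mathbb R$ is uniformly continuous;*
3. *in the topos for $\mathrm{FAN}_\Pi+\neg\mathrm{FAN}_{\rm full}$, LPO holds.*

By the standard interpretation of set theory in a Grothendieck topos [11], no implication in (1) reverses over $\mathrm{IZF}+\mathrm{DC}+\mathrm{MP}$. The presence of DC makes the separations apply to Bishop's mathematics. It also makes the Cauchy and Dedekind reals coincide.

The three middle separations are the main new results. For the outer two, the addition to [18] is that the models satisfy DC and MP and refute the stronger principle. The separation of $\mathrm{FAN}_\Pi$ from $\mathrm{FAN}_{\rm full}$ under DC can also be extracted from Bauer's model [1].

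**Theorem B.** *With countable choice, WKL implies $\mathrm{FAN}_\Pi$.*

Since LPO and DC imply WKL, Theorem A(3) shows that this is optimal within (1).

For metric spaces $X,Y$, let $\mathrm{CM}(X,Y)$ say that every pointwise continuous function $X\to Y$ is a cover map in the sense of [14].

**Corollary C.** *Over $\mathrm{IZF}+\mathrm{DC}$,*
$$\mathrm{CM}(\mathbb N^{\mathbb N},\mathbb N)\Rightarrow\mathrm{CM}(\mathbb R,\mathbb R)\Rightarrow\mathrm{CM}(2^{\mathbb N},\mathbb N),$$
*and neither implication reverses.*

### Method

Our models are sheaves on a category of spaces, in the tradition of Johnstone's topological topos [15]. Closing the coverings under limits of towers gives DC, as in the replete toposes of Bhatt and Scholze [5]. Each space carries a set of distinguished maps to a fixed parameter space. These let us make one particular set a bar without making it uniform.

For the failure of UCT, the parameter space consists of trees of positive measure. On it, the reciprocal of the measure is continuous but has no continuous integer-valued upper bound. The proof adapts Erdős's argument about rational points in Hilbert space [10]. Related phenomena were used by Schröder [20] for higher-type functionals and by Lubarsky and Diener [17] for principles about Cauchy sequences. The main step here is Lemma 6, which shows that this property survives the countable iterations required by DC.

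The model constructions take place in ZFC. Lemma 7 and Sections 5 and 6 are constructive.

## 2. A family of toposes

### Stages and coverings

A *space* is a topological space of cardinality at most $2^{\aleph_0}$. No separation axiom is assumed. A *map* is a sequentially continuous function. Subspaces, countable products and countable sums have their usual universal properties with respect to maps. In particular, a map $\nu:Y\to\mathbb N$ exhibits $Y$ as the sum of its *pieces* $\nu^{-1}(n)$.

Fix a nonempty space $B$. A *stage* is a space $Y$ together with a set of maps $Y\to B$, called its *marks*. A *morphism* of stages $\varphi:Z\to Y$ is a map such that $b\varphi$ is a mark of $Z$ whenever $b$ is a mark of $Y$. This category is essentially small.

If $e:W\to Y$ is a map from a space to a stage, we give $W$ the *induced marks* $be$, where $b$ ranges over the marks of $Y$. Any map lifting a morphism through $e$ is then itself a morphism.

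For a subspace $P\subseteq B$, let $P^\sharp$ be the stage whose marks are the inclusion and all constant maps.

A *class of coverings* assigns to each stage $Y$ a class of surjective maps $W\to Y$, invariant under isomorphism over $Y$, such that:

- **(C1)** Identities are coverings.
- **(C2)** If $W\to Y$ is a covering and $Z\to Y$ is a morphism, then $W\times_YZ\to Z$ is a covering.
- **(C3)** If $Y$ is the sum of pieces $Y_n$, and each $W_n\to Y_n$ is a covering, then $\coprod_n W_n\to Y$ is a covering.
- **(C4)** If each $W_{k+1}\to W_k$ is a covering, then $\varprojlim W_k\to W_0$ is a covering.

By (C1) and (C4), coverings compose. The intersection of two classes of coverings is again such a class. We call a countable family of subspaces $Y_n\subseteq Y$ a covering if $\coprod_nY_n\to Y$ is one.

Declare a sieve on $Y$ to be covering if there are a covering $W\to Y$ and a map $W\to\mathbb N$ whose nonempty pieces all belong to the sieve. This is a Grothendieck topology: stability follows from (C2), and transitivity from (C3) and composition.

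We work in its topos of sheaves, using Kripke–Joyal forcing [19, Chapter VI]. Only empty stages force $\bot$. Sections of a sheaf on the pieces of a sum glue. Hence, for any sheaf $X$,

$$Y\Vdash\exists x\in X\ \phi(x)\iff W\Vdash\phi(x)\text{ for some covering }W\to Y\text{ and some }x\in X(W). \tag{2}$$

The natural numbers object is the constant sheaf, so a universal quantifier over $\mathbb N$ can be tested on numerals. A map $Y\to\mathbb N$ defines a natural number at stage $Y$. A map $Y\to\mathbb N^{\mathbb N}$ defines a sequence.

Words, rationals and finite lists are coded by numbers as usual. A statement about a sequence $a$ is $\Sigma^0_1$ or $\Pi^0_1$ if it has the form $\exists n\,R(a|n)$ or $\forall n\,R(a|n)$, respectively, with $R$ primitive recursive.

**Lemma 1.** *For any class of coverings:*

1. *DC holds.*
2. *Every natural number, and every sequence of natural numbers, is given by a map after passing to a covering.*
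3. *For a map $a:Y\to\mathbb N^{\mathbb N}$, a $\Sigma^0_1$ or $\Pi^0_1$ statement about $a$ is forced at $Y$ if and only if it is true of every $a(y)$.*
4. *MP and $\mathrm{FAN}_\Delta$ hold.*
5. *If $B^\sharp$ does not force a sentence $\phi$, then $\neg\phi$ holds in the topos.*

*Proof.* (1) Suppose $W_0$ forces $x_0\in A$ and $\forall x\in A\,\exists x'\in A\ R(x,x')$. By formula (2), choose successively coverings $W_{k+1}\to W_k$ and sections $x_{k+1}$ such that $W_{k+1}$ forces $x_{k+1}\in A$ and $R(x_k,x_{k+1})$. Their restrictions to the covering $\varprojlim W_k$ form the required sequence.

(2) A section of a constant sheaf is locally a numeral, which proves the assertion for numbers. For sequences, treat the coordinates successively and use (C4).

(3) Partition $Y$ according to the value of $a(y)|n$. Each piece forces $R(a|n)$ or its negation, according to its actual truth value there. This proves the $\Pi^0_1$ case. A forced $\Sigma^0_1$ statement has a witness given by a map on a covering, so it is true at every point by surjectivity. Conversely, if it is true at every point, its least witness is a map $Y\to\mathbb N$.

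(4) By part 2, we may assume that the data are given by maps. Suppose $Y\Vdash\neg\forall n\,(a(n)=0)$. Restricting to each one-point stage $\{y\}$ shows that $a(y)$ has a nonzero term. By part 3, $Y\Vdash\exists n\,(a(n)\ne0)$. This proves MP.

Suppose $Y$ forces that a decidable set $A$ is a bar. Applying part 3 to each constant path shows that every $A(y)$ is a bar. By compactness it is uniform. Uniformity of a decidable set is $\Sigma^0_1$, so it is forced.

(5) If $Y$ is nonempty, any constant map $B^\sharp\to Y$ is a morphism. Thus no nonempty stage forces $\phi$. ∎

### Lifting subsequences

Let $\mathcal Q$ be the class of maps $e:W\to Y$ with the following property: whenever $y_j\to y$, some subsequence lifts to a sequence in $W$ converging to a point over $y$. Such maps are surjective.

**Lemma 2.** *$\mathcal Q$ is a class of coverings.*

*Proof.* (C1) is immediate. For (C2), lift a subsequence of the image of a convergent sequence, and pair the lift with the original subsequence. For (C3), a convergent sequence is eventually in the piece containing its limit.

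For (C4), let $y_j\to y$ in $W_0$. Choose infinite sets $J_1\supseteq J_2\supseteq\cdots$ and compatible convergent lifts $w_j^k\to w^k$ in $W_k$, indexed by $j\in J_k$. Choose $j_1<j_2<\cdots$ with $j_i\in J_i$. By surjectivity, extend $(y_{j_i},w^1_{j_i},\dots,w^i_{j_i})$ to a point of $\varprojlim W_k$. These points converge coordinatewise to $(y,w^1,w^2,\dots)$. ∎

**Lemma 3.** *Suppose all coverings belong to $\mathcal Q$.*

1. *In the topos, every function $2^{\mathbb N}\to\mathbb N$ is uniformly continuous.*
2. *Suppose also that every countable family of sequentially open sets with union $Y$ is a covering of $Y$. Then every function $[0,1]\to\mathbb R$ in the topos is uniformly continuous.*

*Proof.* For a space $X$, let $\underline X$ be the presheaf of maps into $X$. It is represented by $X$ with no marks.

We first check that $\underline X$ is a sheaf. A covering sieve on $Y$ contains every one-point stage $\{y\}$, so a matching family determines a function $x:Y\to X$. Restricting to points shows that the member of the family indexed by $\varphi$ is $x\varphi$. In particular, $xe$ is a map for some $e\in\mathcal Q$. If $y_j\to y$, every subsequence therefore has a further subsequence along which $x(y_j)\to x(y)$. So $x$ is a map, as required.

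It follows that the internal $\mathbb N$ and $2^{\mathbb N}$ are the sheaves of maps into these spaces. By the Yoneda lemma, a function $\underline K\to\underline X$ at stage $Y$ is given by a map $\Phi:Y\times K\to X$, with pointwise evaluation.

If $K$ is compact metric and $X$ is metric, then

$$y_j\to y\quad\Longrightarrow\quad\Phi(y_j,\cdot)\to\Phi(y,\cdot)\text{ uniformly}. \tag{3}$$

Otherwise, along a subsequence, there are $t_j\to t$ for which $\Phi(y_j,t_j)$ and $\Phi(y,t_j)$ stay a fixed distance apart. Both converge to $\Phi(y,t)$, a contradiction.

For part 1, formula (3) shows that the least modulus of uniform continuity of $\Phi(y,\cdot):2^{\mathbb N}\to\mathbb N$ is a map $Y\to\mathbb N$. It is forced to be a modulus, because equality is interpreted pointwise.

For part 2, represent reals by rational sequences with $|q_k-q_{k+1}|\le2^{-k}$. By Lemma 1(3), this condition, and the relations $=$ and $\le$ between the represented reals, are interpreted pointwise.

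Every map $r:Y\to\mathbb R$ has such a representation on a covering. Indeed, the sets $\{y:|r(y)-q|<2^{-k-1}\}$, for $q\in\mathbb Q$, give a covering on which a $k$th approximation is a map. Apply this successively and use (C4). Thus the internal reals are $\underline{\mathbb R}$, and the internal unit interval is $\underline{[0,1]}$.

Given $\Phi:Y\times[0,1]\to\mathbb R$ and $k$, put
$$Y_n=\Big\{y:\max_{|s-t|\le2^{-n}}|\Phi(y,s)-\Phi(y,t)|<2^{-k}\Big\}.$$
These sets have union $Y$ and are sequentially open by (3). Each $Y_n$ forces that $2^{-n}$ is a modulus for accuracy $2^{-k}$. ∎

## 3. The c-fan theorem does not imply UCT

### The space of trees

Let $\mu$ be the fair-coin measure on $2^{\mathbb N}$, and let $[u]$ be the cylinder determined by a word $u$. A *tree* is a prefix-closed subset $T\subseteq2^*$. Dead ends are allowed. Write $[T]$ for its set of paths, and put
$$m_n(T)=2^{-n}\,\#\{u\in T:|u|=n\},\qquad m(T)=\mu[T].$$
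Then $m_n(T)$ decreases to $m(T)$.

In this section $B$ is the set of trees with $m(T)>0$. For $T\ne T'$, let $l$ be the first level at which they differ, and set
$$d(T,T')=2^{-l}+|m(T)-m(T')|.$$
The space $B$ is Polish. Indeed, it is homeomorphic to the set of pairs $(T,t)$ with $t=\inf_n m_n(T)>0$. This is a $G_\delta$ subset of the product of the compact space of trees with $\mathbb R$.

For a clopen set $D\subseteq2^{\mathbb N}$ and $r>0$, put
$$m_D(T)=\mu([T]\cap D),\qquad O_{D,r}=\{T\in B:m_D(T)>r\},\qquad Z_D=\{T\in B:[T]\subseteq D\}.$$
The functions $m_D$ and $m_{2^{\mathbb N}\setminus D}$ are upper semicontinuous, and their sum $m$ is continuous. Hence both are continuous, and $O_{D,r}$ is open. The set $Z_D$ is also open, because by compactness the inclusion $[T]\subseteq D$ is witnessed at a finite level.

**Definition.** A subset $G\subseteq B$ is *good* if it satisfies the following conditions.

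- **(G1)** There is a countable family $\Lambda$ of continuous functions $G\to\mathbb N$ with this property: if $T_j\in G$ converge to $T\in B$, and $\lambda(T_j)$ is eventually constant for each $\lambda\in\Lambda$, then $T\in G$.
- **(G2)** For every clopen $D$ and every $r>0$, each nonempty relatively clopen subset of $G\cap O_{D,r}$ meets $Z_D$.

Write $H\le G$ if both sets are good and $H$ is a dense subset of $G$. This relation is transitive. By (G1), a good set is homeomorphic to a closed subset of $B\times\mathbb N^\Lambda$. It is therefore Polish, and a $G_\delta$ in $B$.

**Lemma 4.** *$B$ is good.*

*Proof.* Only (G2) needs proof. Suppose $U$ is nonempty, clopen in $O_{D,r}$, and disjoint from $Z_D$.

Call a tree *full above $l$* if it contains all extensions of its words of length $l$. Trees that are full above some level are dense in $B$, since $m_l(T)\to m(T)$. Choose such a tree $T_0\in U$.

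Given such a tree $T_j\in U$, choose $l>j$ so that $T_j$ is full above $l$ and $D$ is a union of cylinders of length $l$. Delete, one at a time, the words of length $l$ whose cylinders miss $D$, together with their extensions.

Every tree obtained is full above $l$ and has the same value of $m_D$. Consecutive trees are at distance $2^{1-l}\le2^{-j}$. The last tree lies in $Z_D$, hence outside $U$. So some consecutive pair satisfies
$$T_{j+1}\in U,\qquad T'_{j+1}\in O_{D,r}\setminus U,\qquad d(T_{j+1},T'_{j+1})\le2^{-j}.$$

The trees $T_j$ decrease. Their intersection $T$ has $[T]=\bigcap_j[T_j]$. By continuity of measure, $T\in O_{D,r}$ and $T_j\to T$. Also $T'_j\to T$. This contradicts the assumption that $U$ is clopen in $O_{D,r}$. ∎

**Lemma 5.** *Let $G$ be good.*

1. *Every relatively clopen subset of $G$ is good.*
2. *Let $G_n$ be disjoint relatively clopen subsets of $G$ with dense union. If $H_n\le G_n$ for all $n$, then $\bigcup_nH_n\le G$.*
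3. *For every continuous $\alpha:G\to2^{\mathbb N}$, the set $\{T\in G:\alpha(T)\notin[T]\}$ is dense in $G$.*
4. *If $G$ is nonempty, no continuous $M:G\to\mathbb N$ satisfies $M\ge1/m$.*

*Proof.* Part 1 is immediate from the definition.

(2) Put $H=\bigcup_nH_n$. It is dense in $G$, and each $H_n$ is clopen in $H$. For (G1), take the function with value $n$ on $H_n$, together with the witnessing functions of all the $H_n$, extended by zero. For (G2), intersect the given clopen set with an $H_n$ that it meets.

(3) Fix $T\in G$ and $0<\varepsilon<m(T)$. Choose $l$ with $2^{-l}<\varepsilon$ and $m_l(T)<m(T)+\varepsilon$. Put
$$v=\alpha(T)|l,\qquad D=2^{\mathbb N}\setminus[v],\qquad r=m(T)-\varepsilon.$$
Consider the trees $T'\in G\cap O_{D,r}$ that agree with $T$ through level $l$ and satisfy $\alpha(T')\in[v]$. They form a relatively clopen set containing $T$. By (G2), one of them has $[T']\subseteq D$, and so $\alpha(T')\notin[T']$. Moreover $r<m(T')\le m_l(T)$, which gives $d(T,T')<2\varepsilon$.

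(4) Suppose $M$ exists. Fix $T\in G$ and put $N=M(T)$. Choose a cylinder $D$ with $\mu(D)<1/N$ and $m_D(T)>0$, and choose $0<r<m_D(T)$. By (G2), the set $M^{-1}(N)\cap O_{D,r}$ contains a tree $T'$ with $[T']\subseteq D$. Then $1/m(T')>N=M(T')$, a contradiction. ∎

**Lemma 6.** *If $G_0\ge G_1\ge\cdots$, then $H=\bigcap_jG_j$ satisfies $H\le G_0$.*

*Proof.* By the Baire category theorem, $H$ is dense in every $G_j$. The witnessing functions of all the $G_j$ together witness (G1) for $H$. Enumerate them as $\lambda_0,\lambda_1,\dots$, padding with constants if necessary, so that $\lambda_j$ is defined on $G_j$.

Suppose (G2) fails for $H$. Let $U$ be nonempty, clopen in $H\cap O_{D,r}$, and disjoint from $Z_D$. Choose $T_0\in U$ and $r<r'<m_D(T_0)$. Put $O'=O_{D,r'}$.

We construct trees $T_j\in U\cap O'$ and integers $l_0<l_1<\cdots$. Given $T_j$, choose $l_j$ large enough that

$$m_{l_j}(T_j)-m(T_j)<2^{-j}. \tag{4}$$

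Let $C$ consist of the trees in $G_j\cap O'$ that agree with $T_j$ through level $l_j$ and have the same values of $\lambda_0,\dots,\lambda_j$ as $T_j$. The set $C$ is clopen in $G_j\cap O'$. In particular it is open in $G_j$, so $H\cap C$ is dense in $C$.

We claim that $U\cap C$ and $(H\cap C)\setminus U$ contain points arbitrarily close to each other. If not, their closures in $C$ are disjoint, and by density they cover $C$. The closure of $U\cap C$ in $C$ is then a nonempty clopen subset of $G_j\cap O'$. By (G2) for $G_j$, it meets $Z_D$. Since $Z_D$ is open, $U$ meets $Z_D$, a contradiction.

We may therefore choose
$$T_{j+1}\in U\cap C,\qquad T'_{j+1}\in(H\cap C)\setminus U,\qquad d(T_{j+1},T'_{j+1})<2^{-j}.$$

There is a tree $T$ that agrees with each $T_j$ through level $l_j$. Since $m_{l_j}(T)=m_{l_j}(T_j)$, formula (4) gives $m(T_j)\to m(T)$. Hence $m(T)\ge r'>0$, and $T_j\to T$ in $B$.

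Each $\lambda_i$ is eventually constant along this sequence. By (G1), $T$ belongs to every $G_k$, so $T\in H$. Also $m_D(T)\ge r'>r$. Thus $T\in H\cap O_{D,r}$ is a limit both of the points $T_j\in U$ and of the points $T'_j\in(H\cap O_{D,r})\setminus U$. This contradicts the assumption that $U$ is clopen. ∎

### The coverings

Call $e:W\to Y$ a covering if it belongs to $\mathcal Q$ and satisfies:

> For every good $G$ and every morphism $p:G^\sharp\to Y$, there is $H\le G$ such that $p|_H$ lifts to a map $H\to W$.

This lifting condition satisfies (C1) trivially. For (C2), lift the composite morphism into $Y$ and pair the lift with the given morphism into $Z$. For (C3), split $G$ into the clopen sets $p^{-1}(Y_n)$ and use Lemma 5(1) and (2).

For (C4), choose successive compatible lifts $G_k\to W_k$ with $G=G_0\ge G_1\ge\cdots$. They define a lift on $\bigcap_kG_k$, and Lemma 6 applies.

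We therefore have a class of coverings. By Lemmas 1 and 3, its topos satisfies DC and MP, and every function $2^{\mathbb N}\to\mathbb N$ in it is uniformly continuous. By [2], it satisfies $\mathrm{FAN}_c$.

### The failure of UCT

**Lemma 7** (constructive, with DC). *Let $T$ be a decidable tree with a word at every level. Let $(s_n)$ be a nondecreasing sequence of rationals such that*

$$\forall\alpha\in2^{\mathbb N}\ \forall k\ \exists n\ \big(\alpha|n\notin T\ \ \lor\ \ \forall i\ge n\ (s_i-s_n\le2^{-k})\big). \tag{5}$$

*If UCT holds, then $(s_n)$ is bounded.*

*Proof.* Associate $[0,1]$ with the empty word. Given the interval $I_u$, let $I_{u0}$ and $I_{u1}$ be its closed second and fourth fifths. Let $h_u$ be the trapezoidal function that vanishes outside $I_u$ and equals $1$ on its middle three fifths. Put
$$g_n=\max\{h_u:u\in T,\ |u|=n\},\qquad f=\sum_{n=0}^\infty(s_{n+1}-s_n)\,g_n.$$
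We show that this series defines a pointwise continuous function.

Fix $t\in[0,1]$. For each $u$, the intervals $I_{u0}$ and $I_{u1}$ are separated by a gap, so $t$ has positive distance from at least one of them. By DC, choose $\alpha$ such that, at every step, $t$ has positive distance from the child interval that $\alpha$ does not select.

Given $k$, take $n$ from (5). If $\alpha|n\notin T$, every $I_u$ with $u\in T$ and $|u|\ge n$ lies in one of the first $n$ rejected intervals. Hence all $g_i$ with $i\ge n$ vanish on a common neighbourhood of $t$. In the other case of (5), all partial sums of the tail starting at $n$ lie in $[0,2^{-k}]$ everywhere.

In either case, these partial sums lie in $[0,2^{-k}]$ on a neighbourhood of $t$. Thus the series converges at every point, and its sum is pointwise continuous.

By UCT, $f$ is uniformly continuous and hence bounded. If $u\in T$ has length $n$ and $t\in I_u$, then $g_i(t)=1$ for all $i<n$. So $f(t)\ge s_n-s_0$, and $(s_n)$ is bounded. ∎

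At stage $B^\sharp$, the map sending each tree to its characteristic function defines a decidable tree $\mathbf T$. By Lemma 1(3), it has a word at every level. Put $s_n=1/m_n(\mathbf T)$.

**The stage $B^\sharp$ forces (5).** Let $b:Y\to B^\sharp$ be a morphism, so that $b$ is a mark of $Y$. Fix a map $\alpha:Y\to2^{\mathbb N}$ and a number $k$. Define
$$Y_n=\{y:\alpha(y)|n\notin b(y)\},\qquad Y'_n=\Big\{y:\frac1{m(b(y))}-\frac1{m_n(b(y))}<2^{-k}\Big\}.$$
These subspaces force the first and second alternatives of (5), respectively. It suffices to show that together they form a covering.

The sets $Y'_n$ are sequentially open and have union $Y$, so the family belongs to $\mathcal Q$. Let $p:G^\sharp\to Y$ be a morphism with $G$ good. Then $bp$ is either constant or the inclusion.

If $bp$ is constant, $p$ takes values in a single $Y'_n$ and therefore lifts.

If $bp$ is the inclusion, let $G_n$ consist of those $T\in G$ for which $n$ is least with $\alpha(p(T))|n\notin T$. These sets are disjoint and clopen in $G$. By Lemma 5(1)–(3), their union $H$ satisfies $H\le G$. Since $p(G_n)\subseteq Y_n$, the map $p|_H$ lifts.

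**The stage $B^\sharp$ does not force that $(s_n)$ is bounded.** Otherwise, formula (2) and Lemma 1 give a covering $e:W\to B^\sharp$ and a map $M:W\to\mathbb N$ with $M(w)\ge1/m(e(w))$ for all $w$. Since $B$ is good, $e$ has a section $\sigma$ over some $H\le B$. The set $H$ is nonempty, and $M\sigma$ contradicts Lemma 5(4).

By Lemma 7, $B^\sharp$ does not force UCT. By Lemma 1(5), the topos satisfies $\neg\mathrm{UCT}$.

## 4. The other four separations

Now let
$$B=\{\infty\}\cup(2^*\times\mathbb N),$$
with every point other than $\infty$ isolated. Call $\{u\}\times\mathbb N$ a *column*. We use four choices for the neighbourhoods of $\infty$, listed below. In each case, a function on a subspace containing $\infty$ is a map as soon as it preserves convergence to $\infty$.

For $P\subseteq B$ containing $\infty$, and an open set $V\subseteq2^{\mathbb N}$, put
$$P_V=P\setminus\{(u,s):[u]\subseteq V\}.$$
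Let $\mathcal L$ be the class of surjective maps $W\to Y$ satisfying:

> For every $P\subseteq B$ containing $\infty$, every morphism $p:P^\sharp\to Y$ and every $\varepsilon>0$, there is an open $V$ with $\mu(V)<\varepsilon$ such that $p|_{P_V}$ lifts to $W$.

This is a class of coverings. Conditions (C1) and (C2) hold as before.

For (C3), let $Y_n$ be the piece containing $p(\infty)$. Apply the lifting condition on $p^{-1}(Y_n)$, and lift the remaining points arbitrarily. The result is a map, because every sequence converging to $\infty$ is eventually in $p^{-1}(Y_n)$.

For (C4), lift successively, using open sets of measure less than $\varepsilon2^{-k-1}$ at step $k$, and take their union.

The four models are as follows.

| Model | Neighbourhoods of $\infty$ contain | Coverings | Holds | Fails |
|---|---|---|---|---|
| I | all but finitely many columns | $\mathcal L$ | $\mathrm{FAN}_\Delta$ | $\mathrm{FAN}_c$ |
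| II | all but finitely many points of each column | $\mathcal L\cap\mathcal Q$ | UCT | $\mathrm{FAN}_{\rm mon}$ |
| III | all but finitely many points | $\mathcal L\cap\mathcal Q$ | $\mathrm{FAN}_{\rm mon}$ | $\mathrm{FAN}_\Pi$ |
| IV | all points | $\mathcal L$ | LPO, $\mathrm{FAN}_\Pi$ | $\mathrm{FAN}_{\rm full}$ |

We will use the following observation repeatedly.

**Lifting criterion.** Suppose $Y=\bigcup_nY_n$ and $p:P\to Y$ is a map. Suppose some $Y_n$ contains $p(\infty)$, and eventually contains $p(z_j)$ whenever $z_j\to\infty$ in $P$. Then $p$ lifts to $\coprod_nY_n$. Indeed, use that summand whenever possible, and any available summand otherwise.

### The principles that hold

All four models satisfy DC, MP and $\mathrm{FAN}_\Delta$ by Lemma 1. Nothing more is needed for Model I.

**Model II.** A countable family of sequentially open sets with union $Y$ belongs to $\mathcal Q$. It belongs to $\mathcal L$ by the lifting criterion. By Lemma 3, every function $[0,1]\to\mathbb R$ is uniformly continuous.

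**Model III.** Suppose $Y$ forces that $A$ is a monotone $\Pi^0_1$ bar. After passing to a covering, its defining decidable predicate is given by a map. We obtain sets $A(y)\subseteq2^*$, and membership in $A$ is forced pointwise.

Restricting to one-point stages shows that each $A(y)$ is a monotone bar. Let $h(y)$ be the least $N$ such that $A(y)$ contains all words of length $N$.

We claim that $h$ is bounded on every convergent sequence $y_j\to y$. Otherwise, by passing to subsequences and using monotonicity, we find paths $\alpha_j\to\alpha$ with $\alpha_j|j\notin A(y_j)$. These data define a stage $\mathbb N\cup\{\infty\}$ over $Y$ and a path at that stage.

Since $A$ is forced to be a bar, on some covering of this stage there is a map to $\mathbb N$ giving an initial segment of the path that lies in $A$. The covering belongs to $\mathcal Q$, so a subsequence lifts. The map has an eventually constant value $n$ on the lift. Thus $\alpha_j|n\in A(y_j)$ for infinitely many $j$. For $j\ge n$ this contradicts monotonicity, proving the claim.

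Put $Y_N=\{y:h(y)\le N\}$. Every convergent sequence, together with its limit, lies in one $Y_N$. So this family belongs to $\mathcal Q$. In Model III, every subspace $P\subseteq B$ containing $\infty$ is finite or is a convergent sequence with its limit. So the family also belongs to $\mathcal L$. Each $Y_N$ forces that $A$ is uniform, which proves $\mathrm{FAN}_{\rm mon}$.

**Model IV.** Given a map $a:Y\to2^{\mathbb N}$, consider the sets
$$\{y:\forall n\ a(y)(n)=0\},\qquad \{y:a(y)(n)=1\}\quad(n\in\mathbb N).$$
For every map $p:P\to Y$, the composite $ap$ is constant, since every constant sequence in $P$ converges to $\infty$. Hence these sets form a covering, and LPO holds. Under LPO, $\Pi^0_1$ sets are decidable. So $\mathrm{FAN}_\Delta$ gives $\mathrm{FAN}_\Pi$.

### A bar that is not uniform

Put $A(\infty)=2^*$. In Models I, II and IV, put
$$A(u,s)=\{w:w\not\preceq u\}.$$
In Model III, put
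$$A(u,s)=\{w:|w|\ge2,\ w\not\preceq u\}\ \cup\ \{w:|w|\le1,\ |w|\equiv s\pmod2\}.$$

Define a subset $\mathbf A\subseteq2^*$ at stage $B^\sharp$ as follows. For a morphism $b:Y\to B^\sharp$ and a word $w$,
$$Y\Vdash w\in\mathbf A\iff w\in A(b(y))\text{ for all }y\in Y.$$
This condition is stable under restriction. It is local because coverings are surjective. So it defines a subobject.

**Complexity.** In Model I the columns are clopen. The predicate "$b(y)$ is not in column $w$" therefore defines a decidable set $D$ of words $w$. By Lemma 1(3), $\mathbf A=\{w:\forall v\ (wv\in D)\}$, so $\mathbf A$ is a c-set.

In Models II and III, each singleton $\{(u,s)\}$ is clopen. The condition $w\in A(z)$ says that $z$ differs from each point of a specified set of pairs $(u,s)$. Hence $\mathbf A$ is $\Pi^0_1$. In Model II it is also monotone.

**The set $\mathbf A$ is forced to be a bar.** Fix a morphism $b:Y\to B^\sharp$ and a path at $Y$. We may assume that the path is given by a map $\alpha:Y\to2^{\mathbb N}$. The sets
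$$Y_n=\{y:\alpha(y)|n\in A(b(y))\}$$
have union $Y$. We must show that they form a covering.

To check $\mathcal L$, take $p:P^\sharp\to Y$ and $\varepsilon>0$. If $bp$ is constant, then $p(P)\subseteq Y_n$ for all sufficiently large $n$.

Otherwise $bp$ is the inclusion. Choose $n\ge2$ with $2^{-n}<\varepsilon$, and put $v=\alpha(p(\infty))|n$ and $V=[v]$. Then $v\in A(z)$ for every $z\in P_V$. If $z_j\to\infty$ in $P_V$, then eventually $\alpha(p(z_j))|n=v$, and so $p(z_j)\in Y_n$. The lifting criterion applies.

It remains to check $\mathcal Q$ in Models II and III. Let $y_j\to y$. If $b(y)\ne\infty$, then $b(y_j)=b(y)$ eventually. A tail of the sequence and its limit then lie in one $Y_n$. So assume $b(y)=\infty$.

In Model II, the sequence $b(y_j)$ meets only finitely many columns. Otherwise we could select one of its values from each of infinitely many columns. The complement of these values would be a neighbourhood of $\infty$ omitting infinitely many terms. Consequently, the whole sequence and its limit lie in $Y_n$ for large $n$.

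In Model III, we have $Y=Y_0\cup Y_1$ and $y\in Y_0\cap Y_1$. Hence a subsequence and its limit lie in $Y_0$ or in $Y_1$.

**The set $\mathbf A$ is not forced to be uniform.** A uniform bar contains a finite list of words whose cylinders cover $2^{\mathbb N}$. So if $B^\sharp$ forced uniformity, there would be a covering $e:W\to B^\sharp$ and a map $F$ from $W$ to the discrete set of such lists, with $F(x)\subseteq A(e(x))$ for all $x$.

Choose a section $\sigma:B_V\to W$ with $\mu(V)<1$. Choose $\gamma\notin V$, and an initial segment $v$ of $\gamma$ that occurs in $F(\sigma(\infty))$. Define
$$z_j=\begin{cases}\big(\gamma|(|v|+j),\,0\big)&\text{in Model I},\\[2pt] \big(v,\ 2j+|v|+1\big)&\text{in Models II, III and IV}.\end{cases}$$
In every case $z_j\in B_V$, $z_j\to\infty$, and $v\notin A(z_j)$. But $F(\sigma(z_j))=F(\sigma(\infty))$ for large $j$, which gives $v\in A(z_j)$. This is a contradiction.

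By Lemma 1(5), each model satisfies the negation of the principle in the last column of the table. This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

We argue constructively with countable choice and WKL: every decidable tree with a word at each level has a path. We need two consequences of WKL.

**Guessing.** *Let $(x_i)$ be a sequence whose terms are words or blanks. There is a path $\alpha$ such that, if some $x_i$ is a word, then $\alpha$ extends one of the words $x_i$.*

To see this, take the tree of words $w$ such that either all $x_i$ with $i\le|w|$ are blank, or $w$ is comparable with the first nonblank term among them. Any path through this tree works.

**Longest paths.** *For every decidable tree $S$ there is a path $\beta$ such that $\beta|n\in S$ whenever $S$ has a word of length $n$.*

This is a standard equivalent of WKL; see [4, Section 3].

First let $A$ be a monotone bar with $w\in A\iff\forall i\ (d(w,i)=0)$. Let $\mathsf U$ be the statement that $A$ is uniform.

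For each $k$, apply guessing to an enumeration of the words $w$ of length $k$ with $\exists i\ (d(w,i)\ne0)$. Truncate the resulting path to length $k$. By countable choice, we obtain words $v_k$ of length $k$ such that $v_k\in A$ implies that all words of length $k$ belong to $A$.

Let $E$ be the set of all prefixes of the $v_k$. By monotonicity,

$$w\in E\cap A\ \Longrightarrow\ \mathsf U. \tag{6}$$

We claim that every word $w$ satisfies

$$w\in E\quad\lor\quad(w\in E\Rightarrow\mathsf U). \tag{7}$$

Apply guessing to those $v_k$ that extend $w$, obtaining a path $\alpha$. Choose $n$ with $\alpha|n\in A$. If $w\preceq v_k$ for some $k<n$, the first alternative holds. Otherwise, suppose $w\in E$. Then $\alpha$ extends some $v_k$ with $k\ge n$. Thus $\alpha|n\in E\cap A$, and (6) gives $\mathsf U$. This proves (7).

By countable choice, there is a decidable $D\subseteq E$ such that $w\in E\setminus D$ implies $\mathsf U$. Let $S$ be the tree of words all of whose prefixes lie in $D$. Take a longest path $\beta$ for $S$, and choose $n$ with $\beta|n\in A$.

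If $v_n\in S$, then $\beta|n\in S\subseteq E$, so (6) gives $\mathsf U$. If $v_n\notin S$, some prefix of $v_n$ lies in $E\setminus D$, and again $\mathsf U$ holds. This proves $\mathrm{FAN}_{\rm mon}$.

Now let $A$ be an arbitrary $\Pi^0_1$ bar, given by $d$ as above. Define
$$w\in A^+\iff\forall k\ \exists n\le|w|\ \forall i\le k\ \ d(w|n,i)=0.$$
This is a monotone $\Pi^0_1$ set containing $A$, so it is a uniform bar. It suffices to show that every $w\in A^+$ has a prefix in $A$.

Consider the tree whose words of length $k$ are the words $(1^n0^\omega)|k$, for those $n\le|w|$ with $\forall i\le k\ (d(w|n,i)=0)$. It is decidable and has a word at every level. The first $|w|+1$ bits of a path determine an $n\le|w|$ that works for all $k$. Then $w|n\in A$. ∎

## 6. Proof of Corollary C

Recall from [14] that the *Cauchy covers* of a metric space are generated from its uniform covers by two rules:

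- a cover refined by a Cauchy cover is Cauchy;
- if $C$ and all $D_U$ for $U\in C$ are Cauchy, then so is $\{U\cap V:U\in C,\ V\in D_U\}$.

A *cover map* is a function under which preimages of Cauchy covers are Cauchy. Uniformly continuous functions are cover maps. So are functions $\mathbb R\to\mathbb R$ that are uniformly continuous on bounded intervals [14, Section 8].

**Lemma 8.** *A cover map $f:X\to Y$ between metric spaces is uniformly continuous near every totally bounded $K\subseteq X$. That is, for every $\varepsilon>0$ there is $\delta>0$ such that $x\in K$, $x'\in X$ and $d(x,x')<\delta$ imply $d(fx,fx')<\varepsilon$.*

*Proof.* We show by induction that every Cauchy cover has finitely many members $U_i$, and a number $\delta>0$, such that each $\delta$-ball centred in $K$ lies in some $U_i$.

For a uniform cover, use a finite net in $K$. The first rule clearly preserves the property. For the second rule, apply the induction hypothesis to $C$, then to the finitely many covers $D_{U_i}$, and take the least of the resulting radii.

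Now apply this property to the preimage of the cover of $Y$ by $\varepsilon/2$-balls. ∎

Lemma 8 and Berger's theorem give
$$\mathrm{CM}(2^{\mathbb N},\mathbb N)\iff\mathrm{FAN}_c.$$
Lemma 8 and the retraction of $\mathbb R$ onto $[0,1]$ give
$$\mathrm{CM}(\mathbb R,\mathbb R)\iff\mathrm{UCT}.$$
Compact images are totally bounded, so Lemma 8 and Kawai's theorem give
$$\mathrm{CM}(\mathbb N^{\mathbb N},\mathbb N)\ \Longrightarrow\ \mathrm{FAN}_{\rm mon}.$$

The implications in Corollary C now follow from (1). Model II shows that the first does not reverse. The topos of Section 3 shows that the second does not reverse. ∎
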